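\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\kk{\mathfrak k}
\newcommand\n{\mathfrak n}
\newcommand\s{\mathfrak s}
\newcommand\la{\mathfrak a}
\newcommand\lb{\mathfrak b}
\newcommand\lsl{\mathfrak{sl}}
\newcommand\Item[1]{\par\smallskip\noindent{\upshape\textbf{[#1]}}\ }
\newcommand\Step[1]{\par\medskip\noindent\textbf{Step #1.}\ }
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\diag{diag}

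\begin{document}
\title[Darboux Integrable Quad Equations]{Classification of Darboux Integrable Quad Equations by Symmetry Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Darboux integrable difference equations on the square lattice by realizing them as group quotients. Locally and up to point transformations, the equations whose integrals have minimal orders $k,l\ge2$ correspond bijectively to Lie algebras of dimension $k+l-1$ carrying two suitable sequences of lines. Those with a first order integral are Riccati systems. For autonomous equations we reduce the possible Lie algebras to an explicit list. It follows that an autonomous equation comes from a Riccati system by a substitution unless $k+l\le 9$. The bound is attained by an equation attached to $SL_3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A quad equation is a partial difference equation
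\begin{equation}\label{quad}
Q_{n,m}(u_{n,m},\,u_{n+1,m},\,u_{n,m+1},\,u_{n+1,m+1})=0,\qquad (n,m)\in\mathbb Z^2 .
\end{equation}
It is Darboux integrable if, on every solution, some function of $u_{n,m},\dots,u_{n+k,m}$ is independent of $m$ and some function of $u_{n,m},\dots,u_{n,m+l}$ is independent of $n$. These functions are its integrals, and the least possible $k$ and $l$ are its orders. A familiar example, of orders $(2,2)$, is the discrete Liouville equation
\begin{equation}\label{liou}
u_{n,m}u_{n+1,m+1}-u_{n+1,m}u_{n,m+1}=1 .
\end{equation}
Its integrals are $(u_{n,m}+u_{n+2,m})/u_{n+1,m}$ and $(u_{n,m}+u_{n,m+2})/u_{n,m+1}$. Its general solution is $u_{n,m}=\det(z_n,z'_m)$, where $z_n,z'_m\in\C^2$ satisfy $\det(z_n,z_{n+1})=\det(z'_m,z'_{m+1})=1$.

To find all such equations is the discrete form of a problem studied for differential equations by Goursat \cite{Go} and Vessiot \cite{Ve}; see also \cite{ZS}. A given equation can be tested by the Laplace invariants of Adler and Startsev \cite{AS} or the characteristic algebras of Habibullin \cite{Ha}. Examples have been found by discretization \cite{HZS} and among the equations consistent on the cube \cite{GuY}. Garifullin and Yamilov constructed series of orders $(1,3N)$ and $(2,3N-1)$ in \cite{GY2}, and linearizable equations of Burgers type with both orders large in \cite{GY1}. The work closest to a classification is that of Startsev \cite{St}, who studies equations with an autonomous integral of first order and records the general problem as open. We know of no earlier classification in which both orders exceed one and the form of $Q$ is unrestricted.

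This paper has two goals:
\Item{i} to classify the Darboux integrable equations \eqref{quad} of all orders $(k,l)$ in terms of Lie algebras; and
\Item{ii} to reduce these Lie algebras to an explicit list when the equation is autonomous.

\smallskip
Our method comes from Anderson and Fels \cite{AF}. They treat a Darboux integrable differential system as the quotient of a product by the diagonal action of its Vessiot group, following \cite{AFV}, and they relate the quotients by two groups through the quotient by a common subgroup. We show that a Darboux integrable quad equation also has a Vessiot group $G$. Each unknown $u_{n,m}$ is the coordinate on a quotient of $G$, and \emph{the equation itself is the quotient by the common subgroup of the four groups at the corners of a square.}

We work with holomorphic equations, locally along a solution. The functions $Q_{n,m}$ and the integrals may depend on $n$ and $m$, but the orders may not. Section 2 gives the precise definitions.

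\medskip
The paper has two parts. The first, Sections 3 and 4, concerns arbitrary equations.

\begin{Definition}\label{datum}
Let $k,l\ge2$. A \textbf{Vessiot datum} of type $(k,l)$ is a complex Lie algebra $\g$ of dimension $r=k+l-1$ with two sequences of lines $\C e_n$ and $\C f_m$, indexed by $\mathbb Z$, such that
\Item{i} the spans $\h_n=\langle e_{n-k+2},\dots,e_n\rangle$ and $\kk_m=\langle f_{m-l+2},\dots,f_m\rangle$ are subalgebras;
\Item{ii} any $k$ consecutive $e_n$ with any $l-1$ consecutive $f_m$ form a basis of $\g$, as do any $k-1$ consecutive $e_n$ with any $l$ consecutive $f_m$; and
\Item{iii} each of the two sequences generates $\g$ as a Lie algebra.
\end{Definition}

Let $G$, $H_n$ and $K_m$ be the corresponding local Lie groups. The double cosets $K_mxH_n$ are hypersurfaces, and so they are the level sets of a submersion $U_{n,m}\colon G\to\C$. Set
\begin{equation}\label{sol}
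u_{n,m}=U_{n,m}(\gamma_m^{-1}g_n),\qquad g_n=g_{n-1}\exp(s_ne_n),\qquad \gamma_m=\gamma_{m-1}\exp(t_mf_m),
\end{equation}
where $g_0,\gamma_0\in G$ and the small numbers $s_n$, $t_m$ are arbitrary.

\begin{ThmA}
Formula \eqref{sol} is the general solution of a Darboux integrable quad equation of orders $(k,l)$, with integrals $s_n$ and $t_m$. This construction is a bijection from the isomorphism classes of Vessiot data of type $(k,l)$ to the point equivalence classes of Darboux integrable quad equations of orders $(k,l)$.
\end{ThmA}

We call $\g$ the \textbf{Vessiot algebra} of the equation. By Theorem A, arbitrary functions of a continuous variable can enter an equation in an essential way only if one of its orders is $1$. We say that an equation is of \textbf{Riccati type} if $\min(k,l)=1$, or if in one of its two sequences any $r$ consecutive lines span $\g$ and any $r-1$ consecutive lines span a subalgebra.

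\begin{ThmB}
After possibly interchanging $n$ and $m$, the general solution of an equation of Riccati type is
\begin{equation}\label{ric}
u_{n,m}=\Phi_{n,m}(v_{n,m},\dots,v_{n+l-1,m}),\qquad v_{n,m+1}=\pi_n\bigl(b_m(J_m)\bigr)\cdot v_{n,m}.
\end{equation}
Here $G$ is a local Lie group of dimension $k+l-1$, the $\pi_n\colon G\to PGL_2$ are homomorphisms, the $b_m$ are curves in $G$, and $J_m$ and $v_{n,0}$ are arbitrary.
\end{ThmB}

For $l=1$ the map $\Phi$ is a point transformation, and the converse in Section 4.2 completes the classification.

\medskip
The second part, Sections 5, 6 and 7, concerns autonomous equations (Definition \ref{aut}). These include all multi-affine equations with constant coefficients. Let $\mathfrak d_\pm$ be the extension of the 3-dimensional Heisenberg algebra by the derivation with eigenvalues $1$ and $\pm1$ on its two generators.

\begin{ThmC}
Let $\g$ be the Vessiot algebra of an autonomous Darboux integrable quad equation of orders $k,l\ge2$. Then one of the following holds.
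\Item{i} $k=l=2$.
\Item{ii} The equation is of Riccati type, and $\g$ is abelian, or $(\lsl_2)^N$, or $\C a\ltimes\C^{r-1}$. In the last case $a$ acts diagonalizably on $\C^{r-1}$ and its eigenvalues are the $N$-th roots of unity, with equal multiplicities.
\Item{iii} $\g$ is one of $\mathfrak{gl}_2$, $\mathfrak d_+$, $\mathfrak d_-$, $\lsl_2\oplus\lsl_2$, $\lsl_3$.

\smallskip\noindent
In particular, the equation is of Riccati type if $k+l\ge10$. Moreover $\min(k,l)\le3$, unless $\g$ is abelian or $\g=\C a\ltimes\C^{r-1}$ with $a$ acting as the identity.
\end{ThmC}

An equation with abelian $\g$ is point equivalent to a linear one. Note also that the orders $(2,3N-1)$ of \cite{GY2} give $r=3N$, the dimension of $(\lsl_2)^N$. We do not examine which of the smaller algebras in \textbf{[iii]} occur, but the largest one does, and so the bound on $k+l$ is sharp.

\begin{ThmD}
Let $U(z)=z_1z_3/z_2^2$ and let $R\in SO_3(\mathbb R)$ be generic. Eliminate $z,z'\in\C^3$, subject to $z\cdot z'=0$, from
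\begin{equation}\label{sl3}
u_{n,m}=U(z),\quad u_{n+1,m}=U(z'),\quad u_{n,m+1}=U(Rz),\quad u_{n+1,m+1}=U(Rz').
\end{equation}
The result is an autonomous Darboux integrable equation of orders $(7,2)$ with Vessiot algebra $\lsl_3$. It is not of Riccati type.
\end{ThmD}

Two further ideas are borrowed. The construction of $G$ from two commuting transitive algebras of vector fields goes back to Vessiot \cite{Ve}. The analysis of a chain of stabilizers by an automorphism which shifts it is modelled on Tutte's treatment of arc-transitive graphs \cite{Tu}.

\section{Preliminaries}

In this section we fix our conventions. All functions are holomorphic and all Lie algebras are complex. We consider \eqref{quad} as a germ along a solution $u^\circ$ at which all four partial derivatives of every $Q_{n,m}$ are non-zero. Each statement involves finitely many sites at a time and holds in a neighborhood of $u^\circ$ which may depend on those sites. Two equations are \textbf{point equivalent} if invertible changes of variable $u_{n,m}\mapsto\varphi_{n,m}(u_{n,m})$ match their base solutions and their hypersurfaces $Q_{n,m}=0$.

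Every square can be solved for any of its corners. Hence the solutions on a rectangle with $a$ columns and $b$ rows form a manifold of dimension $a+b-1$. As coordinates we may take the values on any one row and any one column. By flipping corners one at a time, we may also take the values on any monotone staircase from the lower left to the upper right corner.

A \textbf{row integral} of order $j$ at $n$ is a sequence of functions of $(u_{n,m},\dots,u_{n+j,m})$, one for each $m$, whose value on a solution does not depend on $m$. \textbf{Column integrals} are defined in the same way.

\begin{Definition}\label{DI}
The equation is \textbf{Darboux integrable of orders $(k,l)$} if
\Item{i} there are row integrals $I_n$ of order $k$ at every $n$, and column integrals $J_m$ of order $l$ at every $m$, whose derivatives with respect to their first and last arguments are non-zero at $u^\circ$; and
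\Item{ii} all row integrals of order less than $k$ and all column integrals of order less than $l$ are constant.
\end{Definition}

We normalize $I_n$ and $J_m$ to vanish at $u^\circ$. They are unique up to reparametrization. Indeed, write another row integral of order $k$ at $n$ as a function of $I_n$ and $u_{n,m},\dots,u_{n+k-1,m}$. Its Taylor coefficients in $I_n$ are row integrals of order $k-1$ and are therefore constant.

\section{The Vessiot Group of a Darboux Integrable Quad Equation}

In this section we prove a discrete counterpart of the quotient representation of \cite{AFV} and \cite[Theorem 8.1]{AF}. The \textbf{block} $B_{n,m}$ is the rectangle $[n,n+k-1]\times[m,m+l-1]$. Let $X_{n,m}$ be the manifold of solutions on $B_{n,m}$, which has dimension $r=k+l-1$, and let $x_{n,m}\in X_{n,m}$ be the restriction of a solution.

\begin{Theorem}\label{quot}
Let \eqref{quad} be Darboux integrable of orders $k,l\ge1$. Then all the $X_{n,m}$ can be identified with one local Lie group $G$, with $u^\circ$ at the identity, so that the following hold.
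\Item{i} There are immersed curves $a_n$ and $b_m$ through the identity with
\begin{equation}\label{step}
x_{n+1,m}=x_{n,m}\,a_n(I_n)\quad\text{and}\quad x_{n,m+1}=b_m(J_m)\,x_{n,m}.
\end{equation}
\Item{ii} The value at a site $(n,m)$ is given by the same function $U_{n,m}$ on $G$ in every block containing that site.
\Item{iii} There are subgroups $H_n$ and $K_m$, of dimensions $k-1$ and $l-1$, such that any $l$ consecutive $U_{n,m}$ in column $n$ are coordinates on $G/H_n$, and any $k$ consecutive $U_{n,m}$ in row $m$ are coordinates on $K_m\backslash G$.
\end{Theorem}

By \eqref{step} we have $x_{n,m}=\gamma_m^{-1}g_n$, where $g_{n+1}=g_na_n(I_n)$ and $\gamma_{m+1}=\gamma_mb_m(J_m)^{-1}$. The equation is thus the quotient of a product of two ordinary difference systems by the diagonal action of $G$.

\begin{proof}
\textbf{Step 1.} On $B_{n,m}\cup B_{n+1,m}$, both $(x_{n,m},I_n)$ and $(x_{n+1,m},I_n)$ are coordinates. So there are families of local biholomorphisms with
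\[
x_{n+1,m}=\alpha_{n,m}(I_n)(x_{n,m})\quad\text{and, likewise,}\quad x_{n,m+1}=\beta_{n,m}(J_m)(x_{n,m}).
\]
On $[n,n+k]\times[m,m+l]$ the functions $(x_{n,m},I_n,J_m)$ are coordinates. Computing $x_{n+1,m+1}$ in two ways gives
\begin{equation}\label{comm}
\beta_{n+1,m}(J)\circ\alpha_{n,m}(I)=\alpha_{n,m+1}(I)\circ\beta_{n,m}(J)
\end{equation}
for all small $I$ and $J$. In particular the maps $\alpha_{n,m}(0)$ and $\beta_{n,m}(0)$ consistently identify all the $X_{n,m}$ with one germ $(X,o)$. They preserve the values at sites common to two blocks, which proves \textbf{[ii]}. Setting $J=0$ or $I=0$ in \eqref{comm} now shows that $\alpha_{n,m}=\alpha_n$ and $\beta_{n,m}=\beta_m$. Therefore every $\alpha_n(I)$ commutes with every $\beta_m(J)$.

Let $\la$ be the Lie algebra of germs of vector fields generated by the Taylor coefficients in $I$ of the velocity fields $\dot\alpha_n(I)\circ\alpha_n(I)^{-1}$, for all $n$. Define $\lb$ from the $\beta_m$ in the same way. Then $[\la,\lb]=0$.

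\Step{2} We show that $\la$ and $\lb$ are transitive at $o$. One staircase passes through the lower left and upper right corners of both $B_{0,0}$ and $B_{k,l}$, so $x_{0,0}$ and $x_{k,l}$ are independent. With $x_{0,0}=o$, the point $x_{k,l}$ is therefore a submersive function of $I_0,\dots,I_{k-1},J_0,\dots,J_{l-1}$. Hence $\la+\lb$ spans $T_oX$.

For each $d$, consider the ideal of germs generated by the components of all $d$-fold wedge products of elements of $\la$. Since $\la+\lb$ normalizes $\la$, this ideal is stable under $\la+\lb$ and hence under all partial derivatives. It is therefore zero or the unit ideal. So $\la$ spans an involutive distribution of constant rank.

If this rank were less than $r$, the Frobenius theorem would give a non-constant function $\phi$ invariant under all the $\alpha_n(I)$. Then $\phi(x_{n,m})$ is independent of $n$. The blocks $B_{n,m}$ and $B_{n+k-1,m}$ share just one column, and this column together with a row gives coordinates on their union. So $\phi(x_{n,m})$ depends only on that column. It is then a column integral of order $l-1$, contrary to Definition \ref{DI}. The same argument applies to $\lb$.

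\Step{3} An element of $\la$ which vanishes at $o$ is zero, because it commutes with the transitive algebra $\lb$. So $\la$, and likewise $\lb$, is simply transitive. We may thus identify $X$ with a local Lie group $G$ whose left invariant vector fields are $\la$ and whose right invariant vector fields are $\lb$. The maps $\alpha_n(I)$ preserve every field in $\lb$ and so are right translations. Similarly the $\beta_m(J)$ are left translations. The curve $a_n$ is immersed because $u_{n+k,m}$ has non-zero derivative with respect to $I_n$, and likewise for $b_m$. This proves \textbf{[i]}.

\Step{4} Let $\mathcal H_{n,m}$ be the foliation of $G$ by the common level sets of $U_{n,m},\dots,U_{n,m+l-1}$. Once $J_m$ is given, the first columns of $B_{n,m}$ and $B_{n,m+1}$ determine each other. Hence $\beta_m(J)$ carries $\mathcal H_{n,m}$ to $\mathcal H_{n,m+1}$. Taking $J=0$ shows that this foliation does not depend on $m$. It is then invariant under $\lb$, and so under left translations. Its leaves are therefore the cosets $xH_n$ of a subgroup of dimension $r-l=k-1$. Rows are treated in the same way.
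\end{proof}

\section{The Classification of Darboux Integrable Quad Equations}

In Section 4.1 we prove Theorem A, and in Section 4.2 we prove Theorem B.

\subsection{Equations and Vessiot Data}

\begin{proof}[Proof of Theorem A]
\textbf{Step 1.} We begin with a Vessiot datum and construct the equation. Let $\xi_{n,m}\in\g^*$ be the differential of $U_{n,m}$ at the identity. Its kernel is $\h_n\oplus\kk_m$, so Definition \ref{datum}\,\textbf{[ii]} gives
\begin{equation}\label{nonzero}
\xi_{n,m}\ \text{is non-zero on}\ e_{n+1},\ e_{n-k+1},\ f_{m+1}\ \text{and}\ f_{m-l+1}.
\end{equation}
The $k-1$ covectors preceding $\xi_{n,m}$ in its row all vanish on $e_{n-k+1}$. So any $k$ consecutive covectors in row $m$ are independent, and the corresponding functions $U_{n,m}$ are coordinates on $K_m\backslash G$. Likewise any $l$ consecutive functions in column $n$ are coordinates on $G/H_n$. As $\h_n\cap\kk_m=0$, the functions on the first row and first column of a block are coordinates on $G$.

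The four functions at the corners of a square are invariant under the common subgroup
\[
(K_m\cap K_{m+1})\times(H_n\cap H_{n+1}),
\]
whose orbits have codimension $r-(l-2)-(k-2)=3$. Any three of their differentials are independent. Indeed, two of the three lie in one column, are independent, and vanish on the algebra $\h$ of that column, while by \eqref{nonzero} the third does not vanish on it. The four functions therefore satisfy exactly one relation $Q_{n,m}=0$, and its four partial derivatives are non-zero.

\Step{2} Put $x_{n,m}=\gamma_m^{-1}g_n$ in \eqref{sol}. If $(n',m')\in B_{n,m}$, then $e_{n+1},\dots,e_{n'}\in\h_{n'}$ and $f_{m+1},\dots,f_{m'}\in\kk_{m'}$. Hence
\[
u_{n',m'}=U_{n',m'}(x_{n,m}).
\]
Every square lies in a block, so \eqref{sol} solves the equation. On the rectangle with corner blocks $B_{n,m}$ and $B_{n',m'}$, the solution depends on $x_{n,m}$, $s_{n+1},\dots,s_{n'}$ and $t_{m+1},\dots,t_{m'}$. By Step 1 and \eqref{nonzero}, the map from these parameters to the first row and first column has a block triangular, invertible differential. So \eqref{sol} is the general solution.

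\Step{3} The values $u_{n,m},\dots,u_{n+k-1,m}$ determine the coset $K_mx_{n,m}$, and
\[
u_{n+k,m}=U_{n+k,m}\bigl(x_{n,m}\exp(s_{n+1}e_{n+1})\bigr).
\]
By \eqref{nonzero} this can be solved for $s_{n+1}$. Thus $I_n=s_{n+1}$ is a row integral of order $k$ with non-zero derivative in its last argument. Starting from $x_{n+1,m}$ gives the same for its first argument.

A row integral of order less than $k$ has the form $\phi_m(x_{n,m})$, where
\[
\phi_{m+1}\bigl(\exp(-tf_{m+1})\,x\bigr)=\phi_m(x).
\]
Hence the $\phi_m$ are all equal, and are invariant under left translation by each $\exp(tf_m)$. They are constant by Definition \ref{datum}\,\textbf{[iii]}. Columns are similar, so the orders are $(k,l)$.

\Step{4} Conversely, take an equation of orders $k,l\ge2$ and apply Theorem \ref{quot}. The first row and first column of a block are coordinates, so $\h_n\cap\kk_m=0$ and the differential $\xi_{n,m}$ of $U_{n,m}$ has kernel $\h_n\oplus\kk_m$. The solutions on the first $j+1$ columns of a block form a manifold of dimension $l+j$, so
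\begin{equation}\label{drop}
\dim(\h_n\cap\dots\cap\h_{n+j})=k-1-j\qquad\text{for }0\le j\le k-1 .
\end{equation}
Define $\C e_n=\h_n\cap\dots\cap\h_{n+k-2}$. By \eqref{drop} we have $e_{n+1}\notin\h_n$, while $\h_n$ contains $e_{n-k+2},\dots,e_n$. So any $k$ consecutive $e_n$ are independent, and $\h_n=\langle e_{n-k+2},\dots,e_n\rangle$.

If $\xi_{n,m}(e_{n+1})=0$, then $\xi_{n,m},\dots,\xi_{n+k-1,m}$ all vanish on $e_{n+1}$. This gives $e_{n+1}\in\kk_m\cap\h_{n+1}=0$, which is absurd. With $f_m$ defined in the same way, we have proved \textbf{[i]} and \textbf{[ii]} of Definition \ref{datum}.

The blocks $B_{n,m}$ and $B_{n+1,m}$ share the columns $n+1,\dots,n+k-1$. Therefore $a_n(I)\in H_{n+1}\cap\dots\cap H_{n+k-1}$, and after reparametrizing the integrals
\[
a_n(I)=\exp(Ie_{n+1})\quad\text{and}\quad b_m(J)=\exp(-Jf_{m+1}).
\]
Condition \textbf{[iii]} now follows from the definitions of $\la$ and $\lb$, and \eqref{step} becomes \eqref{sol}.

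The datum just obtained consists of $T_oX$, with the bracket of $\la$, and the tangent lines to the curves $\alpha_n(I)(o)$ and $\beta_m(J)(o)$. It is unchanged by point transformations and by reparametrization of the integrals. For the equation built in Steps 1--3 it is the datum we started from. Finally, a datum determines each $U_{n,m}$ up to a change of variable. The two constructions are therefore mutually inverse.
\end{proof}

\begin{Remark}
For $k=l=2$, condition \textbf{[i]} of Definition \ref{datum} is empty. The equations then correspond to the 3-dimensional Lie algebras with two generating sequences of points in $\mathbb P(\g)$, such that no point of one sequence is collinear with two consecutive points of the other. For $\g=\lsl_2$ we may take $U_{n,m}(x)=\kappa(\Ad(x)e_n,f_m)$, with $\kappa$ the Killing form. The equation then expresses the vanishing of the Gram determinant of $\Ad(x)e_n$, $\Ad(x)e_{n+1}$, $f_m$ and $f_{m+1}$.
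\end{Remark}

\subsection{Equations of Riccati Type}

We use Lie's theorem that a transitive local action of a Lie group on a complex curve is, in a suitable coordinate, an action by M\"obius transformations.

\begin{proof}[Proof of Theorem B]
If $l=1$, then $G/H_n$ is a curve with coordinate $U_{n,m}$. Put $v_{n,m}=x_{n,m}H_n$. Lie's theorem and \eqref{step} give \eqref{ric}.

Now let $k,l\ge2$, and suppose that the $e_n$ satisfy the condition for Riccati type. Let $P_n$ be the subgroup with Lie algebra $\mathfrak p_n=\langle e_{n-r+2},\dots,e_n\rangle$ and put $v_{n,m}=x_{n,m}P_n$. The second equation in \eqref{ric} follows as before. For $0\le j<r$ we have
\[
v_{n+j,m}=x_{n,m}P_{n+j}\quad\text{and}\quad \mathfrak p_n\cap\dots\cap\mathfrak p_{n+j}=\langle e_{n+j-r+2},\dots,e_n\rangle .
\]
For $j=l-1$ this intersection is $\h_n$. So $v_{n,m},\dots,v_{n+l-1,m}$ determine $x_{n,m}H_n$ and hence $u_{n,m}$. For $j=r-1$ it is zero, so $v_{0,0},\dots,v_{r-1,0}$ are coordinates for $x_{0,0}$. Since $e_{n+1}$ lies in neither $\mathfrak p_n$ nor $\mathfrak p_{n+r}$, the remaining $v_{n,0}$ can be prescribed in turn by choosing the $s_n$.
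\end{proof}

For $l=1$ there is the following converse. Let a $k$-dimensional local group $G$ act transitively on pointed curves, one for each $n$, so that any $k$ consecutive isotropy algebras have zero intersection. Let $b_m$ be curves through the identity which generate $G$, and suppose each $\dot b_m(0)$ moves every base point. Then the second equation in \eqref{ric} can be solved for $J_m$. Equating the results in columns $n$ and $n+1$ gives a quad equation with the column integral $J_m$. The joint invariant of $v_{n,m},\dots,v_{n+k,m}$ is a row integral as in Definition \ref{DI}. There is none of lower order, by the argument of Step 3 above. So the orders are $(k,1)$, and by Theorem \ref{quot} every equation of these orders arises in this way.

\section{Autonomous Equations and Homogeneous Polygons}

In Section 5.1 we show that the lattice translations of an autonomous equation induce automorphisms of its Vessiot algebra. In Section 5.2 we study a sequence of lines which is shifted by an automorphism.

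\subsection{The Action of the Translations}

Suppose that the same analytic relation $Q=0$ is imposed on every square. Call a solution \textbf{regular} if the germ of the equation along it is Darboux integrable of orders $(k,l)$.

\begin{Definition}\label{aut}
The germ along a regular solution $u^\circ_{n,m}$ is \textbf{autonomous} if $u^\circ$ can be joined to each of its translates $u^\circ_{n+1,m}$ and $u^\circ_{n,m+1}$ by a path of regular solutions, continuous at each site.
\end{Definition}

Some condition of this kind is needed, since otherwise $Q$ could be assembled from unrelated germs on disjoint open sets. It is automatic when $Q$ is a polynomial of degree one in each argument. In that case the solutions are rational functions of their values on the two axes, and the integrals on a finite strip are the common first integrals of finitely many rational vector fields. So if one solution is regular, then so are all solutions outside countably many hypersurfaces. A complex line through a regular solution and a generic one then contains only countably many points which are not regular.

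A \textbf{polygon} in a Lie algebra $\g$ is a sequence of lines $\C e_n$ which generates $\g$. Let $\Int$ be the group generated by the automorphisms $\exp(\ad x)$. A \textbf{move} replaces each $e_n$ by $g_ne_n$, where
\[
g_n\in\Int\quad\text{and}\quad g_n=g_{n-1}\exp(s_n\ad e_n),\qquad s_n\in\C .
\]
Composing moves adds the parameters $s_n$, so moves define an equivalence relation $\sim$. An automorphism $\psi$ \textbf{preserves} the polygon if $(\psi e_n)\sim(e_n)$ and \textbf{shifts} it if $(\psi e_n)\sim(e_{n+1})$. Both properties depend only on the class of $\psi$ modulo $\Int$.

Let $\g_{[a,b]}$ be the subalgebra generated by $e_a,\dots,e_b$. We shall often use that
\begin{equation}\label{conj}
\text{a move replaces }\g_{[a,b]}\text{ by }g_c\,\g_{[a,b]}\text{ for any }c\in[a,b].
\end{equation}
One inclusion holds because $g_c^{-1}g_n$ preserves $\g_{[a,b]}$ for $n\in[a,b]$, and the other follows from the inverse move.

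\begin{Lemma}\label{transl}
The Vessiot algebra of an autonomous equation with $k,l\ge2$ has automorphisms $\sigma$ and $\tau$ such that $\sigma$ shifts $(e_n)$ and preserves $(f_m)$, while $\tau$ preserves $(e_n)$ and shifts $(f_m)$.
\end{Lemma}

\begin{proof}
The data of the two translates of $u^\circ$ are $(\g,e_{n+1},f_m)$ and $(\g,e_n,f_{m+1})$. So it suffices to show that along a path $u^\epsilon$ of regular solutions the datum changes only by an isomorphism and by moves.

Let $(\g,e_n,f_m)$ be the datum at $\epsilon_0$. Choose a rectangle containing $B_{0,0}$, so large that the $e_n$ whose parameters occur on it generate $\g$, and likewise the $f_m$. For $\epsilon$ near $\epsilon_0$, the solution $u^\epsilon$ is given on this rectangle by \eqref{sol}, with unique $g_n$ and $\gamma_m$ once we require $g_0=1$. Write the solutions near $u^\epsilon$ in terms of $\tilde g_ng_n$ and $\tilde\gamma_m\gamma_m$. They are again of the form \eqref{sol}, now with the lines $\Ad(g_n)e_n$ and $\Ad(\gamma_m)f_m$.

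By \eqref{conj} these lines still generate $\g$. The argument of Step 3 in the proof of Theorem A then shows that the integrals along $u^\epsilon$ are functions of the corresponding parameters $s_n$ and $t_m$. Hence the algebra $\la$ at $u^\epsilon$ contains all left invariant vector fields on $G$, and so equals $\g$. On the rectangle, the lines of the datum at $u^\epsilon$ are the moved lines.

This identification, and the elements $g_n$ and $\gamma_m$, do not change when the rectangle is enlarged, and they compose correctly as $\epsilon_0$ varies. By compactness they continue along the whole path for each large rectangle. We obtain one isomorphism and one move of each polygon.
\end{proof}

\subsection{Homogeneous Polygons}

A polygon is \textbf{homogeneous} if some automorphism shifts it.

\begin{Lemma}\label{normal}
Let $\sigma$ shift the polygon $(e_n)$.
\Item{i} After a move, and a change of $\sigma$ by an element of $\Int$, we have $e_n=\sigma^ne_0$.
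\Item{ii} The number $d_j=\dim\g_{[n,n+j-1]}$ does not depend on $n$, and it increases strictly with $j$ until it reaches $\dim\g$.
\end{Lemma}

\begin{proof}
As lines, $\sigma e_n=g_ne_{n+1}$, where $g_{n-1}^{-1}g_n\in\exp(\C\ad e_{n+1})$. We may assume $g_0=1$. Define $c_0=1$ and $c_{n+1}=\sigma c_n\sigma^{-1}g_n$ for all $n$. Then $\sigma^ne_0=c_ne_n$, $c_1=1$, and
\[
c_n^{-1}c_{n+1}=g_{n-1}^{-1}\,\sigma\,(c_{n-1}^{-1}c_n)\,\sigma^{-1}g_n .
\]
Induction in both directions gives $c_{n-1}^{-1}c_n\in\exp(\C\ad e_n)$, which proves \textbf{[i]}.

By \eqref{conj} the number $d_j$ does not depend on $n$. If $d_j=d_{j+1}$, then $\g_{[n,n+j-1]}=\g_{[n+1,n+j]}$ for all $n$, so this subalgebra is $\g$.
\end{proof}

From now on homogeneous polygons are taken in the form \textbf{[i]}. The \textbf{width} is the largest number $w$ such that $d_j=j$ for all $j\le w$. For $j\le w$, any $j$ consecutive $e_n$ form a basis of a subalgebra. If $\mathfrak i$ is a proper $\sigma$-invariant ideal, then by \textbf{[ii]} the image of the polygon in $\g/\mathfrak i$ has width at least $\min(w,\dim\g/\mathfrak i)$.

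\begin{Definition}\label{toral}
A \textbf{toral system} $(\theta,A,y,\mu)$ on $\g$ consists of an automorphism $\theta$, a $\theta$-stable abelian subalgebra $A$ of dimension $p\ge1$, a vector $y\ne0$ and an integer $\mu\ge1$. The vectors $y_i=\theta^iy$ are required to satisfy the following.
\Item{i} $[a,y_i]=\alpha_i(a)y_i$ for $a\in A$, and the weights $\alpha_i$ span $A^*$.
\Item{ii} $A$ and the $y_i$ generate $\g$.
\Item{iii} $A+\langle y_0,\dots,y_j\rangle$ is a subalgebra for $j<\mu$.

\smallskip\noindent
We write $Y$ for the span of all the $y_i$, and call the system \textbf{full} if $\g=A\oplus Y$.
\end{Definition}

Note that $A$ acts faithfully and diagonalizably on $\g$. Note also that any $\dim Y$ consecutive $y_i$ are a basis of $Y$. A toral system descends to every non-abelian quotient by a $\theta$-invariant ideal. The algebra $A$ embeds in such a quotient, because the image of $y$ is non-zero.

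\begin{Lemma}\label{types}
Let $(e_n)$ be a polygon of width $w$, shifted by $\sigma$. Then one of the following holds.
\Item{i} $\g_{[0,w-1]}$ is abelian.
\Item{ii} Each $\ad e_n$ is nilpotent and $\g_{[0,w-1]}$ is nilpotent.
\Item{iii} There is a toral system with $\theta\in\Int\cdot\,\sigma$ and $p+\mu=w$, such that $A,y_0,\dots,y_j$ generate $\g_{[0,p+j]}$ for all $j\ge0$. If $\psi$ preserves the polygon, then $\psi y_i$ is $\Int$-conjugate to a multiple of $y_i$, and some element of $\Int\cdot\,\psi$ fixes $A$ pointwise.
\end{Lemma}

In case \textbf{[iii]} we call the polygon \textbf{toral}.

\begin{proof}
Suppose \textbf{[i]} fails. Let $p<w$ be the least positive integer with $y=[e_0,e_p]\ne0$, and write $y=\sum_{i=0}^pc_ie_i$. The derived algebra of $\g_{[0,p]}$ is $\C y$, so $\ad y$ is nilpotent by Lie's theorem on solvable algebras.

Suppose $c_0c_p=0$. Then $y$ is a combination of at most $p$ consecutive $e_i$, and these commute. So the semisimple parts $\delta_i$ of the $\ad e_i$ satisfy a non-trivial linear relation among at most $p$ consecutive terms. This relation may be shifted by $\sigma$. It follows that $\delta_0\in\langle\delta_j,\dots,\delta_{j+p-1}\rangle$ for every $j$. The derivation $\delta_0$ therefore annihilates every $e_j$ and is zero.

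For $0<j-i<w$, the coefficients of $e_i$ and $e_j$ in $[e_i,e_j]$ are, up to sign, eigenvalues of $\ad e_j$ and $\ad e_i$. So they vanish. Hence $\g_{[0,w-1]}$ is solvable and is spanned by ad-nilpotent elements. This gives \textbf{[ii]}.

Suppose now $c_0c_p\ne0$, and put $A=\langle e_0,\dots,e_{p-1}\rangle$. Then $[e_0,y]=c_py$, the vectors $e_1,\dots,e_{p-1}$ commute with $y$, and
\[
\sigma A=\exp(c\ad y)A,\qquad c=(c_0c_p)^{-1}.
\]
Set $\theta=\exp(-c\ad y)\,\sigma$. Then $\theta A=A$ and $\theta e_i=e_{i+1}$ for $0\le i\le p-2$. The matrix $\alpha_i(e_j)$, $0\le i,j<p$, is triangular with diagonal entries $c_p$, so the weights span $A^*$.

The algebra $\g_{[0,p+j]}$ is generated by $\g_{[0,p]}=A\oplus\C y$ together with
\[
\theta\g_{[0,p+j-1]}=\exp(-c\ad y)\,\g_{[1,p+j]} .
\]
By induction it is generated by $A,y_0,\dots,y_j$. Lemma \ref{normal}\,\textbf{[ii]} now gives conditions \textbf{[ii]} and \textbf{[iii]} of Definition \ref{toral}, with $\mu=w-p$.

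Finally let $\psi e_n\in\C g_ne_n$ for a move $(g_n)$. The line $\C y_i$ is $\Int$-conjugate to the derived algebra of $\g_{[i,i+p]}$, so the claim about $\psi y_i$ follows from \eqref{conj}. The automorphism $g_i^{-1}\psi$ preserves $\C e_i$ and this derived algebra, on which $e_i$ has a non-zero eigenvalue. Therefore it fixes $e_i$. For $0\le i<p$ the element $g_0^{-1}g_i$ lies in $\exp(\ad A)$, so $g_0^{-1}\psi$ fixes $A$ pointwise.
\end{proof}

\begin{Lemma}\label{full}
Let a toral system on $\g$ be given.
\Item{i} If it is not full, then $\dim Y\ge2\mu$, and $[y_0,y_j]=0$ whenever $0<j<\mu$ and $\alpha_j=-\alpha_0$.
\Item{ii} If it is full and $\g$ is not solvable, then $\g$ is semisimple, $A$ is a Cartan subalgebra, and $\theta$ is transitive on the roots.
\end{Lemma}

\begin{proof}
If $\dim Y<2\mu$, then the $y_j$ with $|j|<\mu$ span $Y$. So $[y_0,Y]\subset A+Y$, the space $A+Y$ is a subalgebra, and the system is full.

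Suppose $0<j<\mu$, $\alpha_j=-\alpha_0$ and $a=[y_0,y_j]\ne0$. Then $a\in A$, and $\theta^j=-1$ on $A$. If $\alpha_0(a)=0$, then $y_0,y_j,a$ span a Heisenberg algebra and $\ad a$ is nilpotent, which is impossible. So they span a copy of $\lsl_2$. Now $[y_j,y_{2j}]=-a=[y_j,y_0]$. The vector $y_{2j}-y_0$ thus has weight $2$ for this $\lsl_2$ and is annihilated by its lowering operator. It is therefore zero. Hence $\dim Y\le2j<2\mu$ and the system is full. This proves \textbf{[i]}.

For \textbf{[ii]}, let $\mathfrak r$ be the radical. The zero weight space $A$ embeds in $\g/\mathfrak r$ as a Cartan subalgebra, and the $\alpha_i$ are its roots. So $\mathfrak r$ has no zero weight and $\mathfrak r=[\g,\mathfrak r]$. Therefore $\mathfrak r$ acts trivially on irreducible $\g$-modules. A minimal ideal inside $\mathfrak r$ would be an irreducible $\g/\mathfrak r$-module with weights in the root lattice, and such a module has a zero weight. Hence $\mathfrak r=0$.
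\end{proof}

\section{The Vessiot Algebras of Autonomous Equations}

In this section we prove Theorem C. Let $w$ and $w'$ be the widths of the two polygons. Primes will always refer to the second polygon. By Definition \ref{datum} we have $w\ge k-1$ and $w'\ge l-1$. We may assume $w\ge w'$ and $r\ge4$, so that
\begin{equation}\label{count}
r\le w+w'+1\le2w+1\quad\text{and}\quad w\ge2 .
\end{equation}
The equation is of Riccati type exactly when $w=r$. This holds if $\g$ is abelian, and we exclude that case from now on. By Lemma \ref{normal}, the second polygon spans $\g/[\g,\g]$ under the powers of $\tau$. If the first polygon is toral, then $A$ maps onto this space. Lemmas \ref{transl} and \ref{types} therefore give
\begin{equation}\label{ab}
\text{if $(e_n)$ is toral, then $\tau$ is trivial on $\g/[\g,\g]$ and }\dim\g/[\g,\g]\le1 .
\end{equation}
The same holds for $(f_m)$ and $\sigma$.

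\subsection{Solvable Algebras}

We need two simple lemmas.

\begin{Lemma}\label{nil}
Let a non-abelian nilpotent algebra $\n$ be generated by the orbit $y_i$ of a vector under an automorphism. Suppose that for $j\le\mu$ any $j$ consecutive $y_i$ span a subalgebra. Then $2\mu\le D=\dim\n/[\n,\n]$, and any $\mu$ consecutive $y_i$ commute.
\end{Lemma}

\begin{proof}
Any $D$ consecutive $y_i$ give a basis of $\n/[\n,\n]$ and so generate $\n$. Hence any $\min(\mu,D)$ consecutive $y_i$ span a subalgebra which meets $[\n,\n]$ trivially, and they commute. If $2\mu>D$, then each $y_i$ commutes with $D$ consecutive terms and $\n$ is abelian.
\end{proof}

\begin{Lemma}\label{clock}
Let $\sigma$ and $\tau$ be invertible operators on a space $V$ of dimension $D$. Suppose that the vectors $v_i=\sigma^iv_0$ span $V$ and are eigenvectors of $\tau$, and that the vectors $v'_j=\tau^jv'_0$ span $V$ and are eigenvectors of $\sigma$. Then $v_{i+D}\in\C v_i$, no coordinate of $v'_0$ in the basis $v_0,\dots,v_{D-1}$ is zero, $V$ is irreducible, and $\sigma\tau=q\tau\sigma$ for a primitive $D$-th root of unity $q$.
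\end{Lemma}

\begin{proof}
The operator $\tau$ is diagonalizable and has a cyclic vector, so its spectrum is simple. Its $D$ eigenlines are the $\C v_i$, and $\sigma$ permutes them cyclically. This gives the first three claims. The commutator of $\sigma$ and $\tau$ preserves all the lines $\C v_i$ and $\C v'_0$, so it is a scalar $q$. The eigenvalues of $\tau$ on the $v_i$ form a geometric progression of ratio $q^{-1}$ and exact period $D$.
\end{proof}

\begin{proof}[Proof of Theorem C for solvable $\g$]
Put $D_0=\dim\g/[\g,\g]$. Lemma \ref{clock} applies to this space, with $D=D_0$.

\Step{1} Suppose $\g$ is nilpotent. Lemma \ref{nil} and \eqref{count} give $r\le D_0+1$, so $[\g,\g]$ is a line. The commutator of $\sigma$ and $\tau$ acts on this line trivially, and also by $q^2$. Hence $D_0\le2$ and $r\le3$, a contradiction. So $\g$ is not nilpotent.

\Step{2} We claim that a polygon which is not toral has width at most $D_0$. Case \textbf{[ii]} of Lemma \ref{types} would make $\g$ nilpotent, so case \textbf{[i]} holds. Suppose $\g_{[0,D_0]}$ is abelian. There is a vector $\sum_{i=0}^{D_0}c_ie_i\in[\g,\g]$ with $c_0c_{D_0}\ne0$. Modulo the second derived algebra it is central, and so are its shifts. The quotient by the second derived algebra is then generated by the commuting vectors $e_0,\dots,e_{D_0-1}$ and central elements. This forces $\g$ to be abelian and proves the claim.

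If neither polygon is toral, then $r\le2D_0+1$ by \eqref{count}. The non-zero weights of the adjoint representation of $\g$ occur on $[\g,\g]$. They form a non-empty subset of $(\g/[\g,\g])^*$ which is stable under $\sigma$ and $\tau$. By Lemma \ref{clock} this set spans and is stable under multiplication by $q$, so it has at least $D_0^2$ elements. Then $D_0+D_0^2\le2D_0+1$, so that $D_0=1$ and $r\le3$. This is a contradiction. Hence $D_0=1$ by \eqref{ab}, and every polygon of width at least $2$ is toral.

\Step{3} In particular $(e_n)$ is toral. The elements of $\n=[\g,\g]$ are ad-nilpotent, so $A\cap\n=0$. Thus $A=\C a$ and $\mu=w-1$. The algebra $\n$ is generated by the $y_i$, and we can arrange that $[a,y_i]=\zeta^iy_i$ for a root of unity $\zeta$. If $w'\ge2$, then $\zeta=1$ by \eqref{ab}.

If $\n$ is abelian, then every $A+\langle y_0,\dots,y_j\rangle$ is a subalgebra and $w=r$. Since $\theta$ permutes the eigenspaces of $a$ on $\n$ transitively, we have case \textbf{[ii]} of Theorem C. Moreover $w'=1$ unless $\zeta=1$.

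\Step{4} Suppose $\n$ is not abelian. Put $V=\n/[\n,\n]$ and $D=\dim V$. Lemma \ref{nil} gives $r\ge D+2\ge2w$. If $w'=1$, then \eqref{count} forces $r=4$ and $D=2$. Hence $\zeta=\pm1$ and $\g=\mathfrak d_\pm$.

If $w'\ge2$, then $\zeta=1$ and $\Int$ acts on $V$ by scalars. By Lemma \ref{types}, Lemma \ref{clock} applies to $\theta$, $\theta'$ and the images of the $y_i$, $y'_j$ in $V$. Also $r\le\mu+\mu'+3\le D+3$, so $\dim[\n,\n]\le2$. The commutator of $\theta$ and $\theta'$ acts on the $j$-th quotient $\n_j$ of the lower central series of $\n$ as the scalar $q^j$, with determinant $1$. Taking $j=2$ gives $D=2$ or $D=4$.

If $D=2$, then $\dim\n_2=1$ and $\dim\n_3$ is even. So $\n_3=0$ and $\g=\mathfrak d_+$.

If $D=4$, then $\dim\n_2=2$, $r=7$ and $\mu=\mu'=2$. By Lemma \ref{nil}, $[y_i,y_{i+1}]=0$ and $[y'_0,y'_1]=0$. Hence $[y_0,y_2]$ and $[y_1,y_3]$ are a basis of $\n_2$. In $V$ we have $y'_0=\sum c_iy_i$ with all $c_i\ne0$, and $y'_1$ is proportional to $\sum c_iq^{-i}y_i$. The coefficient of $[y_0,y_2]$ in the bracket of these two sums is $-2c_0c_2\ne0$. This is a contradiction.
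\end{proof}

\subsection{Non-Solvable Algebras}

Let $\s\neq0$ be the quotient of $\g$ by its radical, and let $\Phi$ be the root system of $\s$. We use three facts about semisimple algebras which are proved in Appendix A.

\begin{proof}[Proof of Theorem C for non-solvable $\g$]
\textbf{Step 1.} The polygon $(e_n)$ is toral. Otherwise the image of $\g_{[0,w-1]}$ in $\s$ is nilpotent of dimension $\min(w,\dim\s)$. Lemma \ref{nilsub} then gives $2w\le\dim\s-\rank\s$, and \eqref{count} forces $\g=\lsl_2$. The toral system descends to $\s$, and
\begin{equation}\label{large}
\dim\s\le2p+2\mu+1 .
\end{equation}

\Step{2} We claim that the image of $y$ lies in a single simple factor of $\s$. In this step we work in $\s$. Suppose the claim is false. Then $y$ is not a root vector, so the system is not full and $\dim Y\ge2\mu$.

Choose a Cartan subalgebra containing $A$. Each element of the basis $\alpha_0,\dots,\alpha_{p-1}$ of $A^*$ is the restriction of roots from two different factors. A factor can supply at most as many of these elements as its rank. Hence $2p\le\rank\s$. Now \eqref{large} gives $|\Phi|\le2\mu+1$, while $2\mu\le\dim Y\le|\Phi|$. Therefore $\dim Y=|\Phi|=2\mu$.

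Let $\mathfrak u=\langle y_0,\dots,y_{\mu-1}\rangle$. By Lemma \ref{full}\,\textbf{[i]}, $\mathfrak u$ is the derived algebra of $A+\mathfrak u$. It is orthogonal to $A$ for the Killing form $\kappa$. It is also isotropic, since
\[
\alpha_i(a)\,\kappa(y_i,y_j)=\kappa(a,[y_i,y_j])=0\qquad\text{for }a\in A\text{ and }0\le i,j<\mu .
\]
By Cartan's criterion $A+\mathfrak u$ is solvable. By dimension, $\mathfrak u$ is then the nilradical of a Borel subalgebra. So $\mathfrak u$ is the direct sum of its intersections with the simple factors. The same is therefore true of $\mathfrak u\cap\theta^{1-\mu}\mathfrak u=\C y$, and this is a contradiction.

\Step{3} Since $A$ and the $y_i$ generate $\s$, the automorphism $\theta$ permutes the simple factors cyclically. Thus $\s=(\s_1)^N$, with $y\in\s_1$. By Lemma \ref{types}, $\tau$ preserves each factor. So $(f_m)$ projects to a homogeneous polygon in $\s_1$ which is preserved by $\sigma^N$.

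Let $A_1$ be the projection of $A$ to $\s_1$ and let $\mu_1=\lceil\mu/N\rceil$. Then $(\theta^N,A_1,y,\mu_1)$ is a toral system on $\s_1$. Since $p\le N\dim A_1$, inequality \eqref{large} gives
\[
\dim\s_1\le2\dim A_1+2\mu_1+1 .
\]
By Lemma \ref{roots}, either $\s_1=\lsl_2$, or $\s_1=\lsl_3$ and $\sigma^N$ is an outer automorphism of it.

\Step{4} We show that $w'\le2$. For $\s_1=\lsl_3$ this follows from Lemma \ref{outer}.

Let $\s_1=\lsl_2$. In any toral system on $\lsl_2$, the algebra $A$ is a Cartan subalgebra and $y_0$, $y_1$ are opposite root vectors. In our situation this gives $\alpha_N=-\alpha_0$, so $\theta^N=-1$ on $A$.

Suppose $w'\ge2$. A 2-dimensional subalgebra of $\lsl_2$ is not nilpotent, so $(f_m)$ is toral. Projecting to $\s_1$ gives $p'=1$, $\alpha'_1=-\alpha'_0$ and $[y'_0,y'_1]\ne0$. If $\mu'\ge2$, then Lemma \ref{full} would give $\g=\lsl_2$. Hence $w'=2$. By \eqref{ab}, $\theta$ then acts trivially on the quotient $\g/[\g,\g]$ of $A$. Consequently
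\begin{equation}\label{perfect}
\g=[\g,\g]\quad\text{if }\s_1=\lsl_2\text{ and }w'=2 .
\end{equation}

\Step{5} Suppose the toral system on $\g$ is full. By Lemma \ref{full}, $\g=\s$ and $\theta$ is transitive on the roots. If $\s_1=\lsl_2$, then every $A+\langle y_0,\dots,y_j\rangle$ is a subalgebra. So $w=r$ and we have case \textbf{[ii]} of Theorem C.

If $\s_1=\lsl_3$, then $\theta^N$ rotates the roots of $\s_1$ through $60^\circ$. So $[y_0,y_{4N}]$ is a non-zero multiple of $y_{5N}$, and $\mu\le4N$. Now \eqref{count} gives $8N\le2N+4N+3$, and $\g=\lsl_3$.

\Step{6} Suppose the system is not full. Lemma \ref{full} and \eqref{count} give
\[
p+2\mu+1\le r\le p+\mu+w'+1 .
\]
Hence $\mu\le w'$ and $r\le p+2w'+1$. As $p\le\rank\s$, the dimension of the radical is at most $2w'+1-|\Phi|$. In particular $|\Phi|\le5$, so $\s_1=\lsl_2$ and $N\le2$.

If $w'=1$, then $N=1$ and $\g=\mathfrak{gl}_2$. If $w'=2$ and $N=2$, the radical has dimension at most $1$, and \eqref{perfect} gives $\g=\lsl_2\oplus\lsl_2$.

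Finally let $w'=2$ and $N=1$. Then $p=1$, and Lemma \ref{full}\,\textbf{[i]} gives $\mu=1$. So $r\le5$, and $\g=\lsl_2\ltimes\C^2$ by \eqref{perfect}. In this algebra the weight spaces for $0$ and $\pm\alpha_0$ are lines. So $A\oplus Y$ is a 3-dimensional subalgebra, contrary to Definition \ref{toral}\,\textbf{[ii]}.
\end{proof}

The last assertions of Theorem C follow from $k+l=r+1$ and $\min(k,l)\le w'+1$, together with the bounds on $w'$ found above.

\section{An Autonomous Equation with Vessiot Group $SL_3$}

In this last section we prove Theorem D. Let $z_n\in\C^3$ satisfy $z_n\cdot z_{n+1}=0$. Regard $z_n$ as a point of the projective plane for even $n$ and as a line for odd $n$. Accordingly, $x\in SL_3$ acts on $z_n$ by $x$ or by its inverse transpose. Let $f=\diag(1,0,-1)$, choose numbers $\lambda_m$, and put
\[
\delta_0=1,\qquad \delta_m=\exp(\lambda_mf)\,R\,\delta_{m-1},\qquad z_{n,m}=\delta_m\cdot z_n,\qquad u^\circ_{n,m}=U(z_{n,m}).
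\]
Since $R$ is orthogonal and $f$ is symmetric,
\[
z_{n,m}\cdot z_{n+1,m}=0\quad\text{and}\quad z_{n,m}=\exp\bigl((-1)^n\lambda_mf\bigr)R\,z_{n,m-1}.
\]
The function $U$ is invariant under $\exp(\lambda f)$. Hence $u^\circ$ satisfies \eqref{sl3} on every square, and this family of solutions is stable under both translations.

\begin{proof}[Proof of Theorem D]
Let $\h_n$ be the isotropy algebra of the point or line $z_n$, and let $f_m=\Ad(\delta_m^{-1})f$. We check that these define a Vessiot datum of type $(7,2)$ for generic $z_n$ and $\lambda_m$.

Each $\h_n$ has dimension $6$, and each additional consecutive term lowers the dimension of the intersection by at most $1$. Seven consecutive terms contain four points or four lines in general position, so their isotropy algebras have zero intersection. Therefore \eqref{drop} holds with $k=7$. As in the proof of Theorem A, we obtain lines $\C e_n$ with $\h_n=\langle e_{n-5},\dots,e_n\rangle$. They generate $\lsl_3$, because the $\h_n$ are distinct maximal subalgebras.

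The pair $(f_m,f_{m+1})$ is conjugate to $(f,f')$, where $f'=R^{-1}fR$. The entries $a=f'_{12}$, $b=f'_{23}$ and $f'_{13}$ of the symmetric matrix $f'$ are real and non-zero. The algebra generated by $f$ and $f'$ contains the components of $f'$ in the eigenspaces of $\ad f$. So it contains $aE_{12}+bE_{23}$, $E_{13}$ and their transposes. It therefore also contains
\[
[E_{13},\,aE_{21}+bE_{32}]=bE_{12}-aE_{23}
\]
and the transpose of this matrix. It follows that $f$ and $f'$ generate $\lsl_3$.

In particular the vector fields of $f$ and $f'$ are generically independent on the plane and on the dual plane. So $\h_n+\langle f_m,f_{m+1}\rangle=\lsl_3$. The hyperplane $\h_n+\h_{n+1}$ does not contain $f_m$ provided $z_{n+1,m}\cdot fz_{n,m}\ne0$, which holds generically. This verifies Definition \ref{datum}.

We may take $U_{n,m}(x)=U(\delta_mx\cdot z_n)$. The equation given by Theorem A is then the germ of \eqref{sl3} along $u^\circ$, provided each square gives a smooth point of the hypersurface \eqref{sl3}.

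All these conditions hold outside countably many hypersurfaces in the space of parameters. Writing each $z_{n\pm1}$ as the vector product of $z_n$ with a free vector makes this space linear. The complement of the hypersurfaces is then path connected, so the equation is autonomous. Finally, $\lsl_3$ has no subalgebra of codimension $1$, so the equation is not of Riccati type.
\end{proof}

\appendix
\section{Three Lemmas on Semisimple Lie Algebras}

In this appendix we prove the results used in Section 6.2.

\begin{Lemma}\label{nilsub}
A nilpotent subalgebra of a semisimple algebra has dimension at most the number of positive roots. For $\lsl_3$, equality holds only for the nilradical of a Borel subalgebra.
\end{Lemma}

\begin{proof}
The semisimple parts of the elements of a nilpotent subalgebra form a torus which commutes with the subalgebra. Let $\mathfrak l$ be the centralizer of this torus, a Levi subalgebra. The nilpotent parts lie in the nilradical of a Borel subalgebra of $\mathfrak l$. So the dimension is at most that of the center of $\mathfrak l$ plus the number of positive roots of $\mathfrak l$. The dimension of the center is the number of simple roots outside $\mathfrak l$, which proves the bound. For a proper Levi subalgebra of $\lsl_3$ the sum is $2$.
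\end{proof}

\begin{Lemma}\label{roots}
Suppose a simple algebra $\s$ has a toral system with $\dim\s\le2p+2\mu+1$. Then $\s=\lsl_2$, or $\s=\lsl_3$ and $\theta$ is outer.
\end{Lemma}

\begin{proof}
Choose a Cartan subalgebra containing $A$. Let $\Phi$ be the root system, $\nu$ its rank and $h$ its Coxeter number, so that $|\Phi|=\nu h$. Let $O$ be the finite set of weights $\alpha_i$. Call a root \emph{good} if its restriction to $A$ lies in $O$, and let $b$ be the number of remaining, \emph{bad}, roots. By Lemma \ref{full}, $Y$ has codimension at most $2p+1$ in $\s$. Hence
\begin{equation}\label{bad}
\nu+b\le2p+1\le2\nu+1 .
\end{equation}

The automorphism $\theta$ has order $|O|$ on $A$. Choose an eigenbasis of $A$ on which $\alpha_0$ takes the value $1$. Then every good root has modulus $1$ on every basis vector. Suppose $\alpha_i$, $\alpha_j$ and $\alpha_i+\alpha_j$ lie in $O$. Then all eigenvalues of $\theta^{j-i}$ on $A$ are primitive cube roots of unity. So $3$ divides $|O|$, and for given $\alpha_i$ there are at most two such $\alpha_j$.

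\Step{1} Assume $\Phi\ne A_1,A_2$. If $-O\ne O$, then these two orbits are disjoint and $b\ge|\Phi|/2>\nu+1$, contrary to \eqref{bad}. So the bad roots come in opposite pairs.

Four points of $\C$ cannot be at mutual distance $1$, so every subset of $\Phi$ of type $A_3$ contains a bad pair. By the parallelogram law, four roots $\alpha$, $\beta$, $\alpha\pm\beta$ cannot all be good.

If $\Phi=A_3$, then $b=2$ or $b=4$. If $b=4$, then $p=3$ by \eqref{bad} and $O$ consists of $8$ roots. But the automorphism group $S_4\times\{\pm1\}$ of $A_3$ has no element of order $8$. If $b=2$, then some subsystem $A_2$ is entirely good and $3$ divides $|O|$. But the $10$ good roots are distributed equally over the elements of $O$. So $\Phi\ne A_3$.

\Step{2} We claim that $b\ge\nu$. For simply laced $\Phi$ with $h\ge6$, averaging a subsystem $A_3$ over the Weyl group gives $b\ge|\Phi|/6\ge\nu$. The systems $B_\nu$ and $C_\nu$ with $\nu\ge4$ contain $D_\nu$, and $F_4$ contains $D_4$, so the same bound holds for them. For $B_2$ and $G_2$ we have $b\ge2$ by Step 1. No root lies in all three subsystems $B_2$ of $B_3$ or $C_3$, or in all five subsystems $A_3$ of $A_4$. So $b\ge4$ in these three cases, and the claim is proved.

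By \eqref{bad} we now have $p=\nu$. Thus $O$ is a single orbit of roots, and $b\le\nu+1$.

If there are two root lengths, then all roots of one length are bad and $b\ge2\nu$, which is too large. Otherwise $h\ge5$. Each pair of opposite roots lies in $h-2$ subsystems $A_2$ and is non-orthogonal to $2h-4$ other pairs. A good pair lies in at most one entirely good $A_2$, so it is non-orthogonal to at least $h-3$ bad pairs. Counting in two ways gives
\[
(\nu h-b)(h-3)\le b\,(2h-4),\qquad\text{that is,}\qquad b\ge\frac{\nu h(h-3)}{3h-7}.
\]
For $A_4$ this gives $b\ge6$, since $b$ is even. For $h\ge6$ it gives $b\ge18\nu/11$, with $\nu\ge4$. In both cases $b>\nu+1$, a contradiction.

\Step{3} Let $\s=\lsl_3$, so that $p+\mu\ge4$, and suppose $\theta$ is inner. It then permutes the eigenvalues of the elements of $A$, and $|O|\le3$. By Lemma \ref{full} the system is not full, and $\dim Y\ge2\mu\ge8-2p$. If $p=2$, this contradicts $\dim Y=|O|$. If $p=1$, then all six roots are good, so $O=\{\pm\alpha_0\}$. This is impossible for three roots $\alpha$, $\beta$, $\alpha+\beta$.
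\end{proof}

\begin{Lemma}\label{outer}
No outer automorphism preserves a homogeneous polygon of width at least $3$ in $\lsl_3$.
\end{Lemma}

\begin{proof}
Suppose the polygon is not toral. By Lemmas \ref{types} and \ref{nilsub}, $\g_{[0,2]}$ and $\g_{[1,3]}$ are the nilradicals of the stabilizers of two flags. They are distinct and meet in dimension $2$, so the flags share either their point or their line, but not both. By \eqref{conj} a move does not change which is shared, whereas an outer automorphism does.

Suppose the polygon is toral and is preserved by an outer automorphism. By Lemma \ref{types} we may assume that this automorphism fixes $A$ pointwise. The spectrum of each element of $A$ is then symmetric about $0$, so $A$ is conjugate to $\C\diag(1,0,-1)$. Hence $\mu\ge2$ and the system is not full. Also $\theta=-1$ on $A$, since $\theta=1$ would make $\lsl_3$ solvable. Lemma \ref{full} gives $[y_i,y_{i+1}]=0$.

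The weight spaces for $2$ and $-2$ do not commute, so the $y_i$ have weights $\pm1$. From
\[
[aE_{12}+bE_{23},\ cE_{21}+dE_{32}]=ac\,(E_{11}-E_{22})+bd\,(E_{22}-E_{33})
\]
we see that $y_{i+2}\in\C y_i$. So $A\oplus Y$ is a 3-dimensional subalgebra, contrary to Definition \ref{toral}\,\textbf{[ii]}.
\end{proof}

\end{document}
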